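\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,bm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}

\begin{document}

\title[Lebesgue constants for convex polyhedra]{A short proof of the estimate of Lebesgue constants for convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B05, 42B08, 42B15}
\keywords{Lebesgue constants, Dirichlet kernel, convex polyhedra, triangular truncation}

\begin{abstract}
We give an elementary proof of the theorem of Kolomoitsev and Lomako on the Lebesgue constant $\mathcal{L}(P)$ of a convex polyhedron $P\subset[0,n_1]\times\dots\times[0,n_d]$ triangulated by $s$ simplices:
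$$
\mathcal{L}(P)\le C(d)\,s\prod_{j=1}^d\log(n_j+1).
$$
The analytic tools are Parseval's identity, the Cauchy--Schwarz inequality, and the one-dimensional estimate. No number theory is used. The constant is explicit, and the inequality holds for all $n_j\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

The partial sum of a multiple Fourier series over a bounded set $W\subset\R^d$, regarded as an operator on $C(\T^d)$, has the norm
$$
\mathcal{L}(W):=\frac1{(2\pi)^d}\int_{\T^d}\bigg|\sum_{\bm k\in W\cap\Z^d}e^{i(\bm k,\,\bm x)}\bigg|\dd\bm x,
$$
called the Lebesgue constant of $W$ (see the survey~\cite{L}). For the interval $[0,n]$ it grows like $\log n$. Consequently, for the rectangle $[0,n_1]\times\dots\times[0,n_d]$ it has the order $\prod_j\log(n_j+1)$.

Other polyhedra behave similarly. Belinsky~\cite{Be} showed that $\mathcal{L}(nP)$ has the order $\log^d(n+1)$ for a fixed convex $d$-dimensional polyhedron $P$. For polygons, A.\,A.~Yudin and V.\,A.~Yudin~\cite{YuYu} found an upper bound which is linear in the number of sides. Special polyhedra with different rates of growth along the axes were treated by Kuznetsova~\cite{Ku} and by Dencker, Erb, Kolomoitsev, and Lomako~\cite{DEKL}. The general result is due to Kolomoitsev and Lomako~\cite[Theorem~4.1]{KL}.

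\begin{thma}
Suppose that a convex polyhedron $P\subset[0,n_1]\times\dots\times[0,n_d]$, where all $n_j\ge1$, is triangulated by $s$ simplices. Then
$$
\mathcal{L}(P)\le C(s,d)\prod_{j=1}^d\log(n_j+1),
$$
and one can take $C(s,d)\le C(d)s$ as $\min_j n_j\to\infty$.
\end{thma}

The difficulty is that the slopes of the facets are arbitrary real numbers, on which the constant must not depend. The proof in~\cite{KL} sums a geometric progression in one variable, which produces exponential sums weighted by fractional parts of affine functions. These are estimated by means of simultaneous Diophantine approximation, linear congruences, and a case study of rational and irrational coefficients. The whole argument takes eleven lemmas. The later work~\cite{KLi} on asymptotics relies on the estimate from~\cite{KL}, and we know of no other proof of Theorem~A.

In this paper, we deduce Theorem~A from two short lemmas. The first one writes $P$ as a signed sum of corners, each given by $d$ linear inequalities. To use the second one, we write every frequency as a difference $\bm k=\bm a-\bm b$. An inequality $\ell(\bm k)\le c$ then becomes a comparison of two numbers, $\ell(\bm a)-c\le\ell(\bm b)$. Only the order of these numbers matters, so they can be replaced by their ranks in a finite list. This removes the slopes and turns the corner into a rectangle. The argument gives the constant $C(d)s$ without the condition $\min_jn_j\to\infty$.

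The ingredients have known sources. Triangular systems of inequalities, with the variables ordered by the size of $n_j$, are already used in~\cite{KL}. Signed decompositions of polyhedra into corners were used in discrepancy theory by Matou\v{s}ek~\cite{M}. The work closest to ours in method is that of Nikolov~\cite{N}. For a fixed polyhedron, he obtains from this decomposition a bound of order $\log^dn$ for a factorization norm of incidence matrices, and he estimates the same norm from below by discrete Fourier coefficients. Our Lemma~\ref{leRank} is a finite form of two classical ideas: the logarithmic bound for triangular truncation of matrices (see~\cite{KP}, and~\cite{Bh} for the use of the Dirichlet kernel) and the transfer between Schur and Fourier multipliers (see~\cite{Ben},~\cite{NR}). Our contribution is to combine these ideas so that the estimate is uniform in $P$ and each $n_j$ contributes its own logarithm. None of the cited results is needed in the proofs.

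\subsection{Work organization}
Section~2 fixes the notation, and Section~3 contains the two lemmas. In Section~4 we prove Theorem~A and, for completeness, the matching estimate from below.

\section{Basic notation and preliminary remarks}

We write $\mu$ for the Lebesgue measure on $\T^d=(\R/2\pi\Z)^d$ normalized to have mass one, and $\|\cdot\|_p$ for the norm in $L_p(\mu)$. The indicator of a set $W$ is $\chi_W$, and $|A|$ is the number of elements of a finite set $A$. A convex polyhedron is the convex hull of finitely many points.

By a \emph{corner} we mean a set
\begin{equation}\label{corner}
Q=\{\bm\xi\in\R^d:\ \ell_j(\bm\xi)\le c_j,\ j=1,\dots,d\},
\end{equation}
where $c_j\in\R$ and $\ell_j$ is a real linear form \emph{depending only on $\xi_1,\dots,\xi_j$}. A translate of a corner is a corner.

For $N\in\N$, the kernel $D_N(t)=\sum_{m=0}^{N-1}e^{imt}$ satisfies $|D_N(t)|\le\min\{N,\pi/|t|\}$ on $[-\pi,\pi]$. Integration gives
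\begin{equation}\label{one}
\|D_N\|_1\le1+\log N.
\end{equation}

\section{Auxiliary results}

\begin{lemma}\label{leCorner}
Let a convex polyhedron $P\subset\R^d$ be triangulated by $s$ simplices. Then there are corners $Q_1,\dots,Q_R$, $R\le(d+1)!\,s$, and signs $\e_\nu=\pm1$ such that
\begin{equation}\label{dec}
\chi_P=\sum_{\nu=1}^R\e_\nu\chi_{Q_\nu}
\end{equation}
at every point of $\Z^d$.
\end{lemma}

\begin{proof}
First we show, by induction on $d$, that a $d$-dimensional simplex $T$ has a representation~\eqref{dec} with at most $(d+1)!$ terms, valid almost everywhere in $\R^d$. For $d=1$, use $\chi_{[a,b]}=\chi_{(-\infty,b]}-\chi_{(-\infty,a]}$ a.e.

Let $d\ge2$ and $\bm\xi=(\bm\xi',\xi_d)$, with the last axis regarded as vertical. Each non-vertical facet $F$ of $T$ is the graph of an affine function $h_F$ over a $(d-1)$-dimensional simplex $F'\subset\R^{d-1}$. Put $\e_F=1$ for the upper facets and $\e_F=-1$ for the lower ones. Almost every vertical line either misses $T$ or meets exactly two facets, one lower and one upper. Hence
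$$
\chi_T(\bm\xi)=\sum_F\e_F\,\chi_{F'}(\bm\xi')\,\chi_{(-\infty,\,h_F(\bm\xi')]}(\xi_d)\quad\text{a.e.}
$$
There are at most $d+1$ terms. Expand each $\chi_{F'}$ into at most $d!$ corners in $\R^{d-1}$. Adding the inequality $\xi_d\le h_F(\bm\xi')$ to such a corner gives a corner in $\R^d$, which completes the induction.

Now we pass to lattice points. Since $P$ is compact, a sufficiently small enlargement of $P$ does not change $P\cap\Z^d$. We may therefore assume that $P$ is $d$-dimensional (otherwise replace it, repeatedly, by a thin pyramid over it) and has no lattice points on its boundary (dilate it slightly about an interior point). Both operations preserve $s$. Then
$$
\chi_P(\bm k)=\chi_P(\bm k+\bm\theta)\quad\text{for all }\bm k\in\Z^d,
$$
provided that $\bm\theta\in\R^d$ is small enough. Summing the representations of the $s$ simplices, we obtain~\eqref{dec} outside a null set $E$. Choose a small $\bm\theta$ outside the null set $E+\Z^d$. Then~\eqref{dec} holds at all points $\bm k+\bm\theta$, so the corners $Q_\nu-\bm\theta$ are the required ones.
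\end{proof}

\begin{lemma}\label{leRank}
Let $Q$ be the corner~\eqref{corner}, and let $A,B\subset\Z^d$ be finite. Suppose that $\ell_j$ takes at most $N_j\in\N$ values on $B$, $j=1,\dots,d$. Then
\begin{equation}\label{rank}
\bigg\|\sum_{\bm a\in A}\sum_{\bm b\in B}\chi_Q(\bm a-\bm b)\,e^{i(\bm a-\bm b,\,\bm x)}\bigg\|_1
\le\sqrt{|A||B|}\,\prod_{j=1}^d(1+\log N_j).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\R$, let $r_j(z)$ be the number of elements of the set $\ell_j(B)$ that are strictly less than $z$. Take $y\in\ell_j(B)$. If $z\le y$, then $0\le r_j(z)\le r_j(y)<N_j$, while if $z>y$, then $r_j(z)>r_j(y)$. Define integer vectors $\bm u(\bm a)$ and $\bm v(\bm b)$ by
$$
u_j(\bm a)=r_j\big(\ell_j(\bm a)-c_j\big),\qquad v_j(\bm b)=r_j\big(\ell_j(\bm b)\big).
$$
Since $\bm a-\bm b\in Q$ means that $\ell_j(\bm a)-c_j\le\ell_j(\bm b)$ for all $j$, we have, for $\bm a\in A$ and $\bm b\in B$,
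$$
\bm a-\bm b\in Q\iff\bm v(\bm b)-\bm u(\bm a)\in\prod_{j=1}^d\{0,\dots,N_j-1\}.
$$
The Dirichlet kernel of this rectangle is $K(\bm t)=\prod_{j=1}^dD_{N_j}(t_j)$, and so
$$
\chi_Q(\bm a-\bm b)=\int_{\T^d}K(\bm t)\,e^{i(\bm u(\bm a)-\bm v(\bm b),\,\bm t)}\dd\mu(\bm t).
$$
Thus the double sum in~\eqref{rank} equals $\int_{\T^d}K(\bm t)U_{\bm t}(\bm x)\overline{V_{\bm t}(\bm x)}\dd\mu(\bm t)$, where
$$
U_{\bm t}(\bm x)=\sum_{\bm a\in A}e^{i(\bm u(\bm a),\,\bm t)}e^{i(\bm a,\,\bm x)},\qquad
V_{\bm t}(\bm x)=\sum_{\bm b\in B}e^{i(\bm v(\bm b),\,\bm t)}e^{i(\bm b,\,\bm x)}.
$$
For each $\bm t$, the coefficients of these polynomials in $\bm x$ have modulus one. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
\|U_{\bm t}\overline{V_{\bm t}}\|_1\le\|U_{\bm t}\|_2\|V_{\bm t}\|_2=\sqrt{|A||B|}.
$$
Hence the left-hand side of~\eqref{rank} is at most $\sqrt{|A||B|}\,\|K\|_1$, and~\eqref{one} finishes the proof.
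\end{proof}

\section{Main results}

The following theorem contains both assertions of Theorem~A.

\begin{theorem}\label{thMain} {\sc (Main Theorem)}
Let $n_1,\dots,n_d\ge1$ be real numbers, and let a convex polyhedron $P\subset[0,n_1]\times\dots\times[0,n_d]$ be triangulated by $s$ simplices. Then
\begin{equation}\label{main}
\mathcal{L}(P)\le C(d)\,s\prod_{j=1}^d\log(n_j+1),\qquad C(d)=2^{d/2}(d+1)!\,(d+2)!.
\end{equation}
\end{theorem}

\begin{proof}
Permuting the coordinates, we may assume that $n_1\le\dots\le n_d$. Put
$$
B=\prod_{j=1}^d\{0,\dots,\lfloor n_j\rfloor\},\qquad A=B+B,
$$
so that $|A|\le2^d|B|$. For each $\bm b\in B$, the set $A-\bm b$ contains $B$, and hence contains $P\cap\Z^d$. Therefore,
\begin{equation}\label{double}
\sum_{\bm k\in P\cap\Z^d}e^{i(\bm k,\,\bm x)}
=\frac1{|B|}\sum_{\bm b\in B}\sum_{\bm a\in A}\chi_P(\bm a-\bm b)\,e^{i(\bm a-\bm b,\,\bm x)}.
\end{equation}
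A function of the first $j$ coordinates takes at most $N_j=(\lfloor n_j\rfloor+1)^j$ values on $B$, because of the order of $n_1,\dots,n_d$. Substituting~\eqref{dec} into~\eqref{double} and applying Lemma~\ref{leRank} to each corner, we get
$$
\mathcal{L}(P)\le(d+1)!\,s\,\sqrt{\frac{|A|}{|B|}}\,\prod_{j=1}^d\big(1+j\log(n_j+1)\big).
$$
Since $1<2\log2$, the $j$th factor is at most $(j+2)\log(n_j+1)$. This gives~\eqref{main}.
\end{proof}

The companion estimate from below is derived in~\cite[Theorem~4.2]{KL} from Hardy's inequality. As the coefficients are nonnegative, the classical test against a sawtooth function is enough.

\begin{theorem}\label{thLow}
Let $m_1,\dots,m_d\ge0$, and let $W\subset[0,\infty)^d$ be a bounded set containing $[0,m_1]\times\dots\times[0,m_d]$. Then
$$
\mathcal{L}(W)\ge\pi^{-d}\prod_{j=1}^d\log(m_j+1).
$$
\end{theorem}

\begin{proof}
Let $g(t)=i(t-\pi)e^{it}$ for $0\le t<2\pi$. Then $|g|\le\pi$, and integration by parts gives $\frac1{2\pi}\int_0^{2\pi}g(t)e^{ikt}\dd t=\frac1{k+1}$ for $k=0,1,\dots$. Integrating the Dirichlet kernel of $W$ against $g(x_1)\cdots g(x_d)$, we obtain
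\[
\pi^d\mathcal{L}(W)\ge\sum_{\bm k\in W\cap\Z^d}\prod_{j=1}^d\frac1{k_j+1}
\ge\prod_{j=1}^d\sum_{k=0}^{\lfloor m_j\rfloor}\frac1{k+1}
\ge\prod_{j=1}^d\log(m_j+1).\qedhere
\]
\end{proof}

Together, Theorems~\ref{thMain} and~\ref{thLow} give the two-sided estimate of~\cite{KL}.

\begin{thebibliography}{99}

\bibitem{Be} E.S. Belinsky, Behavior of the Lebesgue constants of certain methods of summation of multiple Fourier series, Metric Questions of the Theory of Functions and Mappings, Naukova Dumka, Kiev, 1977, 19--39 (Russian).

\bibitem{Ben} G. Bennett, Schur multipliers, Duke Math. J. \textbf{44} (1977), 603--639.

\bibitem{Bh} R. Bhatia, Pinching, trimming, truncating, and averaging of matrices, Amer. Math. Monthly \textbf{107} (2000), 602--608.

\bibitem{DEKL} P. Dencker, W. Erb, Yu. Kolomoitsev, T. Lomako, Lebesgue constants for polyhedral sets and polynomial interpolation on Lissajous--Chebyshev nodes, J. Complexity \textbf{43} (2017), 1--27; arXiv:1608.03451.

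\bibitem{KLi} Yu. Kolomoitsev, E. Liflyand, Asymptotics of the Lebesgue constants for a $d$-dimensional simplex, arXiv:2004.12236.

\bibitem{KL} Yu. Kolomoitsev, T. Lomako, On the growth of Lebesgue constants for convex polyhedra, Trans. Amer. Math. Soc. \textbf{370} (2018), 6909--6932; arXiv:1801.00608.

\bibitem{Ku} O.I. Kuznetsova, The asymptotic behavior of the Lebesgue constants for a sequence of triangular partial sums of double Fourier series, Siberian Math. J. \textbf{18} (1977), 449--454.

\bibitem{KP} S. Kwapie\'n, A. Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, Studia Math. \textbf{34} (1970), 43--68.

\bibitem{L} E.R. Liflyand, Lebesgue constants of multiple Fourier series, Online J. Anal. Comb. \textbf{1}, no.~5 (2006), 1--112.

\bibitem{M} J. Matou\v{s}ek, On the discrepancy for boxes and polytopes, Monatsh. Math. \textbf{127} (1999), 325--336.

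\bibitem{NR} S. Neuwirth, \'E. Ricard, Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group, Canad. J. Math. \textbf{63} (2011), 1161--1187.

\bibitem{N} A. Nikolov, Tighter bounds for the discrepancy of boxes and polytopes, Mathematika \textbf{63} (2017), 1091--1113; arXiv:1701.05532.

\bibitem{YuYu} A.A. Yudin, V.A. Yudin, Polygonal Dirichlet kernels and growth of Lebesgue constants, Math. Notes \textbf{37} (1985), 124--135.

\end{thebibliography}

\end{document}
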